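# One Experiment per Hidden State: Learning Joint Effects without Functional Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when single-variable interventions identify the effect of joint interventions if the structural equations are unrestricted and the hidden confounder has $r$ states. Every variable may depend on the confounder and on all earlier variables, and there are no proxies. For $K\ge2$ discrete treatments, we prove that joint effects are generically identifiable if and only if $r\le K$, even when all observed variables are binary. In that case the whole causal model is identifiable, and $r$ experiments suffice however large $K$ is. No design with fewer than $r$ experiments suffices when $r\ge 2$, unless it contains the joint intervention itself. For outcomes with at least $r$ levels, we find the exact threshold of every design that manipulates each treatment, apart from one boundary case. For continuous treatments, we give a constructive nonparametric result that again uses $r$ experiments.

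## 1 MOTIVATION & CONTRIBUTION

With $K$ treatments there are $2^K$ sets of variables on which one could intervene, and a laboratory can try only a few. Saengkyongam and Silva (2020) asked whether observational data and the $K$ single-variable experiments determine the effect of intervening on everything at once, despite hidden confounding. They gave a counterexample for unrestricted models and a positive answer under additive Gaussian noise. Discrete variables were left open. Kekić et al. (2025) allow discrete variables, but require an outcome that is additive in the treatments, with a separate confounder for each.

Both answers restrict the mechanism that is being studied. Additive noise prevents the confounder from modifying the treatment effect, and an additive outcome prevents treatments from interacting. Yet the counterexamples in both papers involve only a binary confounder, together with deterministic equations. They do not show that functional restrictions are needed for typical models.

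**Example 1.** A cell culture contains $r$ unrecorded cell types. Each type has its own gene regulation and its own map from expression levels to a phenotype, with interactions of every order. We can perturb one gene at a time and wish to predict the response to perturbing all of them. No measured variable is a proxy for the cell type, since each gene may affect everything downstream.

**Contribution:** We show that a bound on the number of hidden states can replace all functional assumptions, at a price of exactly one experiment per state.

1. Single-variable interventions generically identify all joint effects if and only if $r\le K$, for any finite numbers of levels (Theorem 2).
2. For a general design, the threshold is an explicit count of its *informative* experiments (Theorems 1 and 3). For instance, if the outcome has enough levels and $K\geq 3$, single and double interventions handle exactly $K+\binom K2$ states.
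3. For continuous treatments, $r$ single-variable experiments identify all mechanisms under explicit rank conditions (Theorem 4).

Our starting point is that intervening on a variable divides each hidden class's contribution by that class's propensity. When regimes outnumber classes, the inverse propensities satisfy linear relations that can be recovered from the data. The propensities themselves sum to one. We prove that only the true mechanisms satisfy both sets of constraints.

## 2 BACKGROUND & RELATED WORK

### 2.1 BACKGROUND

**Perfect Interventions:** We use structural causal models (Pearl, 2009). The intervention $do(X_I=x_I)$ deletes the conditional probabilities of the variables in $I$ from the joint factorization. An *experiment* on $I$ reveals the resulting law of the other observed variables at every level $x_I$, as a trial that randomizes $X_I$ does.

**Generic Identifiability:** A statement holds *generically* if it holds outside a Lebesgue-null set of parameters. This is the usual notion for latent class models (Allman et al., 2009). We use standard facts about semialgebraic sets (Bochnak et al., 1998): projections of such sets are semialgebraic, polynomial maps do not raise their dimension, and a null semialgebraic subset of $\mathbb R$ is finite.

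### 2.2 RELATED WORK

**Generalizing across Interventions:** Lee et al. (2019) characterize identification from arbitrary experiments when confounders are unrestricted. In that model our query is not identifiable. Positive results assume linearity (Hyttinen et al., 2012), additive Gaussian noise (Saengkyongam and Silva, 2020; Jeunen et al., 2022; Elahi et al., 2024), an additive outcome (Kekić et al., 2025), or a factorization of the observed distribution across regimes (Bravo-Hermsdorff et al., 2023).

**Finite Confounders:** A finite confounder can be recovered from observational data when there is enough conditional independence. This may come from proxies (Kuroki and Pearl, 2014), from conditionally independent treatments (Saha et al., 2026), or from missing edges (Allman et al., 2015; Gordon et al., 2023). The model of Gordon et al. is the closest to ours, and their method requires a sparse graph. Our graph is complete, so none of these independences is available.

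**Proof Techniques:** Lemma 2 plays the role of the trisecant lemma in the theory of tensor decompositions. The tangent-space step in Theorem 2 adapts the use of Terracini's lemma in that theory (Chiantini and Ottaviani, 2012). Theorem 4 ends with an eigenvector argument of the kind used by Hu and Schennach (2008) and Kuroki and Pearl (2014).

## 3 PROBLEM SETTING

Let $K\ge2$, $[K]=\{1,\dots,K\}$ and $X^k=(X_1,\dots,X_k)$. The model is
$$X_k=f_k(X^{k-1},H,U_k),\qquad Y=f_Y(X^K,H,U_Y),$$
where $H,U_1,\dots,U_K,U_Y$ are independent and unobserved, $H\in[r]$, and the functions are arbitrary. Write $\pi_h=P(H=h)$. Class $h$ has *treatment mechanism* $p^h=(p^h_k(x_k\mid x^{k-1}))_k$ and outcome kernel $q^h(y\mid x)$. Regime $I\subseteq[K]$ is described by
$$P_I(x,y)=\sum_{h=1}^r\pi_h\,q^h(y\mid x)\prod_{k\notin I}p_k^h(x_k\mid x^{k-1}).\tag{1}$$
The *joint effect* is $P_{[K]}(x,y)=P(y\mid do(x))$.

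A *design* $\mathcal I$ is a family of regimes containing the observational regime $\emptyset$. Its other members are its experiments. It is *covering* if their union is $[K]$.

Except in Theorem 4, each observed variable has finitely many levels, at least two. The parameter $\theta=(\pi,p,q)$ ranges over a product of simplices, and the data are $F(\theta)=(P_I)_{I\in\mathcal I}$. A quantity is *generically identifiable* if, for generic $\theta$, it takes the same value in every model with at most $r$ states and the same data. Competing models may contain zero probabilities. The model itself is understood up to relabelling $H$.

**Matrix form.** For a strictly positive treatment mechanism $p$, put
$$\beta(x;p)=\Big(\prod_{k\in I}1/p_k(x_k\mid x^{k-1})\Big)_{I\in\mathcal I}.$$
Let $B(x)$ have columns $\beta(x;p^h)$, and let $w_h(x^j)=\pi_h\prod_{k\le j}p_k^h$. With $q(y\mid x)$ the column vector of the $q^h(y\mid x)$, equation (1) becomes
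$$(P_I(x,y))_{I\in\mathcal I}=B(x)\operatorname{diag}(w(x))\,q(y\mid x).\tag{2}$$

**Informative experiments.** Let $\mathcal I$ be covering, with $[K]\notin\mathcal I$. A *suffix* is a set $\{j+1,\dots,K\}$, possibly empty. Let $T=\{L+1,\dots,K\}$ be the longest suffix such that every member of $\mathcal I$ either contains $T$ or is a suffix inside $T$. An experiment is *informative* if it strictly contains $T$, and $m=m(\mathcal I)$ counts these experiments. If $\{1\}\in\mathcal I$, then $T=\emptyset$ and all experiments are informative.

Our assumptions give $L\ge1$. The *reduced design* $\mathcal J=\{I\setminus T:I\in\mathcal I\}$ covers $[L]$, has $m+1$ members, and does not contain $[L]$. Define
$$\mathcal J^0=\{J\in\mathcal J:L\notin J\},\qquad \mathcal J^1=\{J\setminus\{L\}:L\in J\in\mathcal J\},$$
with sizes $m_0$ and $m_1$, so that $m_0+m_1=m+1$. Covering gives $m_1\ge1$, and maximality of $T$ gives $m_0\ge2$. Given $s=x^{L-1}$, let $u_h\in\mathbb R^{m_0}$ and $z_h\in\mathbb R^{m_1}$ list the products $\prod_{k\in J}1/p^h_k$ over $J\in\mathcal J^0$ and $J\in\mathcal J^1$ respectively.

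**Lemma 1 (General position).** *(i) Let $g$ be a vector of $n$ linearly independent polynomials. Any linearly independent vectors in $\mathbb R^n$ are completed to a basis by values of $g$ at generic points.*

*(ii) For generic $\theta$ and every $x^j$, all square submatrices of $(\prod_{k\in J}1/p_k^h)_{J\subseteq[j],\,h\in[r]}$ are invertible.*

*Proof.* The preimage under $g$ of a proper subspace is null, which gives (i) by induction. For (ii), the rows are distinct monomials, evaluated at points $(1/p^h_k)_{k\le j}$ that vary independently over an open set. ∎

## 4 UNIDENTIFIABILITY WITH TOO FEW EXPERIMENTS

We first show that above the threshold almost every model is a counterexample.

**Theorem 1 (Unidentifiability).** *Let $r\ge2$ and $[K]\notin\mathcal I$. Suppose that (a) $\mathcal I$ has fewer than $r$ experiments, or (b) $\mathcal I$ is covering and $m(\mathcal I)<r$. Then, for generic $\theta$ and every $(x,y)$, the values of $P(y\mid do(x))$ in $r$-state models with data $F(\theta)$ contain an open interval.*

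*Proof.* In case (b), use $L,T,\mathcal J,m$ from Section 3. In case (a), first add $\{1\}$ if there is no experiment. Then let $L$ be the last manipulated treatment, $T=\emptyset$, $\mathcal J=\mathcal I$ and $m=|\mathcal I|-1$. If $L<K$ in case (a), treat $(X_{L+1},\dots,X_K,Y)$ as the outcome until the last step.

We move only $m+1$ classes and keep $\pi$ fixed. Since (1) is a sum over classes, we may take $r=m+1$.

*Constructing equivalent models.* Let $s=x^{L-1}$. Since $r>m_0$, Lemma 1 gives $\eta\in\mathbb R^r$, with no zero entry, such that $\sum_hw_h(s)\eta_hu_h=0$. Add $\varepsilon\eta_h$ to $p_L^h(x_L\mid s)$, and subtract it at one other level of $X_L$.

For each value $\xi$ of $X^L$, define the square matrix
$$G(\xi)_{Jh}=\pi_h\prod_{k\le L,\ k\notin J}p^h_k,\qquad J\in\mathcal J.$$
It is invertible by Lemma 1. The perturbed matrix $G_\varepsilon$ has the same row sums, by the choice of $\eta$. Thus $N(\xi)=G^{-1}G_\varepsilon$ satisfies $N\mathbf 1=\mathbf 1$.

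Regard $w$ as a row vector. For all $\tilde x$ extending $\xi$, set
$$q_\varepsilon(\cdot\mid\tilde x)=N^{-1}q(\cdot\mid\tilde x),\qquad w_\varepsilon(\tilde x^j)=w(\tilde x^j)N\quad(j\in T).$$
The second identity already holds for $j=L$, where it is row $\emptyset$ of $G_\varepsilon=GN$. Hence summing $w_\varepsilon(\tilde x^j)$ over $\tilde x_j$ gives $w_\varepsilon(\tilde x^{j-1})$. Also, $q_\varepsilon$ sums to $\mathbf 1$. For small $\varepsilon$ we have therefore defined a strictly positive model.

If $I\supseteq T$, then $P_I$ is an entry of $Gq$. Any other regime in $\mathcal I$ is a suffix $\{j+1,\dots,K\}$ with $j\in T$, and then $P_I=w(\tilde x^j)q$. Neither expression has changed.

*The joint effect changes.* Let $E=dN/d\varepsilon$ at $\xi=x^L$. If no treatments were merged into the outcome, the joint effect is $\pi q$, with derivative $-\pi Eq$ at $\varepsilon=0$. The vector $\lambda=\pi G^{-1}$ solves
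$$\sum_{J\in\mathcal J}\lambda_J\prod_{k\in J}1/p_k^h=\prod_{k\le L}1/p^h_k\qquad(h\in[r]).$$
Since $[L]\notin\mathcal J$, Cramer's rule and Lemma 1 show that every $\lambda_J\neq0$. Let $\lambda^0$ be the part of $\lambda$ indexed by $\mathcal J^0$. Then $(\pi E)_h=(\lambda^0\cdot u_h)w_h(s)\eta_h$. The $u_h$ span $\mathbb R^{m_0}$, so $\pi E\ne0$. The derivative is therefore nonzero for generic $q$.

If treatments were merged, put $\tau_h=\prod_{k>L}p^h_k$ and let $q^h$ again denote the original outcome kernel. Both $(\tau_h)_h$ and $(\tau_hq^h)_h$ have been multiplied by $N^{-1}$. The derivative of $\sum_h\pi_hq^h$ is thus
$$-\sum_{g\ne h}\pi_hE_{hg}\frac{\tau_g}{\tau_h}(q^g-q^h).$$
Since $E\ne0$ and $E\mathbf 1=0$, some off-diagonal entry of $E$ is nonzero. The monomials $\tau_g/\tau_h$ are distinct, so this derivative is also generically nonzero. ∎

## 5 PROPOSED APPROACH

### 5.1 MAIN ASSUMPTIONS

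1. (Finite confounding) $H$ has $r$ states, and competing models have at most $r$.
2. (Acyclicity) The treatments are listed in a causal order.
3. (Nondegeneracy) The true parameters are generic. Theorem 4 replaces this with explicit conditions.

When all single-variable experiments are available, the order need not be supplied. Generically, the law of $X_k$ under $do(X_j=x_j)$, for $j\ne k$, varies with $x_j$ exactly when $j<k$.

### 5.2 MODEL IDENTIFICATION

**Theorem 2 (Sharp threshold for single-variable interventions).** *For any finite numbers of levels, the joint effect is generically identifiable from the design $\{\emptyset,\{1\},\dots,\{K\}\}$ if and only if $r\le K$. When $r\le K$, the regimes $\emptyset,\{1\},\dots,\{r\}$ already identify the whole model generically, and hence every $P_I$.*

Call a design *regular* if $X_L$ has at least three levels or $\mathcal J^0\not\subseteq\mathcal J^1$. The single-variable design is regular, since it contains $\{1\}$ but not $\{1,K\}$.

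**Theorem 3 (Sharp threshold for general designs).** *Let $\mathcal I$ be covering and regular, with $[K]\notin\mathcal I$, and let $Y$ have at least $r$ levels. The joint effect is generically identifiable if and only if $r\le m(\mathcal I)$. In that case so is the whole model.*

Theorem 1 gives necessity in both results. For sufficiency, we show that the column spaces of the matrices $B(x)$ determine the treatment mechanisms. We then recover those spaces from the data.

#### Identifying the treatment mechanisms

**Lemma 2 (Rigidity).** *Let $\mathcal I$ be covering and regular, with $[K]\notin\mathcal I$ and $r\le m(\mathcal I)$. For generic $\theta$, the only strictly positive treatment mechanisms $p'$ satisfying*
$$\beta(x;p')\in\operatorname{col}B(x)\quad\text{for all }x\tag{3}$$
*are $p^1,\dots,p^r$.*

*Proof.* **Step 1: reductions.** Write $\beta(x;p')=\sum_h\mu_h(x)\beta(x;p^h)$. Put $\tau_h=\prod_{k\in T}p_k^h$, define $\tau'$ likewise, and let $\nu_h=\mu_h\tau'/\tau_h$. The informative rows read
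$$\prod_{k\in J}1/p'_k=\sum_h\nu_h\prod_{k\in J}1/p^h_k\qquad(\emptyset\ne J\in\mathcal J).\tag{4}$$
These $m\ge r$ equations determine $\nu$ by Lemma 1, so $\nu$ depends only on $x^L$. The observational row gives $\tau'=\sum_h\nu_h\tau_h$. Summing over $x_T$ gives $\sum_h\nu_h=1$, which is (4) for $J=\emptyset$.

Thus (3) holds for the reduced design. If this forces $p'$ to agree with some $p^h$ on the first $L$ treatments, then $\nu$ is the $h$th unit vector. It follows that $\tau'=\tau_h$ and $p'=p^h$. We may therefore assume $\mathcal I=\mathcal J$ and $K=L$.

We may also assume $r=m$. Otherwise, append $m-r$ generic mechanisms. This enlarges the column spaces, and by Lemma 1 none of the appended mechanisms satisfies the original condition (3).

**Step 2: a claim on the tree of histories.** View the histories $s=x^j$ as nodes of a tree, where $s$ has a child $st$ for each level $t$ of $X_{j+1}$. The parameters *at* $s$ are the vectors $p^h_{j+1}(\cdot\mid s)$. Draw all these vectors independently and uniformly from their simplices.

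Let $D_k(c)$ be the diagonal map on $\mathbb R^{\mathcal J}$ that multiplies the coordinates $J\ni k$ by $c$. Set
$$v_h(s)=\prod_{k\le j}D_k(1/p_k^h)\,\mathbf 1.$$
At a leaf $x$, these vectors are the columns of $B(x)$.

A *profile* is a positive vector $v\in\mathbb R^{\mathcal J}$ with $v_\emptyset=1$. A *continuation* of $v$ from $s$ is a choice of positive probability vectors $p'$ at and below $s$ such that
$$\prod_{k>j}D_k(1/p'_k)\,v\in\operatorname{col}B(x)$$
at every leaf $x$ below $s$.

> **Claim.** Fix a non-leaf node $s$. For almost every value of the parameters above $s$, and for every fixed profile $v$, the following holds almost surely in the parameters at and below $s$. Each continuation of $v$ is the restriction of some $p^h$ with $v_h(s)=v$.

At the root, with $v=\mathbf 1$, this is the lemma. We prove the claim by induction from the bottom of the tree. All events involved are semialgebraic, hence measurable.

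**Step 3: the base case.** Let $s$ have depth $L-1$. Split $v=(u,z)$ in the same way as $v_h(s)=v_h=(u_h,z_h)$. For $\rho\in\mathbb R^m$, define polynomials $A$ and $C$ by
$$\det\begin{pmatrix}\rho_0u&\rho_1u_1&\cdots&\rho_mu_m\\ z&z_1&\cdots&z_m\end{pmatrix}=\rho_0A(\rho)-C(\rho).\tag{5}$$
For $S\subseteq[m]$, write $u_S$ and $z_S$ for the corresponding lists of columns. Laplace expansion gives
$$A=\sum_{|S|=m_0-1}\pm\det(u,u_S)\det(z_{S^c})\prod_{h\in S}\rho_h,$$
$$C=\sum_{|S|=m_0}\pm\det(u_S)\det(z,z_{S^c})\prod_{h\in S}\rho_h.$$
By Lemma 1, any $m_0$ of the $u_h$ form a basis, as do any $m_1$ of the $z_h$. Since $u\neq0$, we have $A\ne0$. Since $m_0\ge2$, the $u_h$ are distinct. We will also use the following fact.

$(*)$ *Suppose $|S|=m_0-1$ and $h\notin S$. If $\det(u,u_{(S\setminus\{g\})\cup\{h\}})=0$ for all $g\in S$, then $u=u_h$.*

Indeed, in the basis $u_{S\cup\{h\}}$ only the $h$th coordinate of $u$ can be nonzero, and both $u$ and $u_h$ have $\emptyset$-entry one.

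Put $\Phi=C/A$, which is homogeneous of degree one, and let $\rho^t=(p^h_L(t\mid s))_h$. A continuation makes (5) vanish at $\rho_0=p'_L(t\mid s)$, $\rho=\rho^t$. Almost surely $A(\rho^t)\ne0$, so
$$p'_L(t\mid s)=\Phi(\rho^t),\qquad\sum_t\Phi(\rho^t)=1.\tag{6}$$
If $v=v_h$, then $\Phi=\rho_h$ and the claim follows. In general, if the last equation in (6) holds with positive probability, it is a rational identity on $\sum_t\rho^t=\mathbf 1$. It remains to show that this identity forces $v=v_h$ for some $h$.

*Case A: $X_L$ has at least three levels.* Two of the $\rho^t$ vary freely. Moving mass between them shows that $\nabla\Phi$ is constant, so $\Phi$ is a nonzero linear form.

Suppose $\rho_h$ occurs in $\Phi$. Since $C=\Phi A$ has degree at most one in $\rho_h$, the variable $\rho_h$ does not occur in $A$. By $(*)$, $u=u_h$. This can hold for only one $h$, and (6) then gives $\Phi=\rho_h$.

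Set $\rho_0=\rho_h$ in (5) and subtract the column of class $h$ from the first column. Comparing coefficients gives $\det(z-z_h,z_R)=0$ for every $R$ of size $m_1-1$. Hence $z=z_h$.

*Case B: $X_L$ is binary and $\mathcal J^0\not\subseteq\mathcal J^1$.* The identity is
$$C(\rho)A(\mathbf 1-\rho)+C(\mathbf 1-\rho)A(\rho)=A(\rho)A(\mathbf 1-\rho).\tag{7}$$
We first prove that, for $|S|=m_0-1$ and $R=S^c$,
$$\det(u,u_S)\ne0\ \Longrightarrow\ v\in\operatorname{span}(v_R).\tag{8}$$
Put $\rho_g=0$ for $g\in R$. Then $C(\rho)=0$, while $A(\rho)$ is a nonzero monomial. By (7), the determinant (5) vanishes whenever $\rho_0=1$ and $\rho_g=1$ for all $g\in R$.

Since $|R|=m_1$, there is a unique linear map $\Lambda$ with $\Lambda z_g=u_g$ for $g\in R$. Subtracting $\Lambda$ times the lower block of (5) from the upper block gives
$$\det\big(u-\Lambda z,\ (\rho_hu_h-\Lambda z_h)_{h\in S}\big)=0\quad\text{for all }(\rho_h)_{h\in S}.$$
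The top-degree coefficient shows that $u-\Lambda z=\sum_{h\in S}\alpha_hu_h$ for some $\alpha$. The coefficient of $\prod_{g\in S\setminus\{h\}}\rho_g$ then gives $\alpha_h\det(\Lambda z_h,u_S)=0$.

This last determinant does not involve $v$, and it is generically nonzero. To see this, write $u_g=u(a_g)$ and $z_g=z(a_g)$ as vectors of monomials in $a_g=(1/p_k^g)_{k<L}$. Fix $a_g$ for $g\in S$, and put $\psi(a)=\det(u(a),u_S)$. By Lemma 1(ii), every monomial of $\mathcal J^0$ occurs in $\psi$. One of them lies outside $\mathcal J^1$, so the entries of $(\psi(a),z(a))$ are linearly independent polynomials. By Lemma 1(i), the vectors $(\psi(a_g),z_g)$, for $g\in R\cup\{h\}$, generically form a basis. If $\det(\Lambda z_h,u_S)=0$, they would all satisfy the linear equation $\psi(a_g)=\det(\Lambda z_g,u_S)$, which is impossible.

Thus $\alpha=0$ and $u=\Lambda z$, proving (8).

Now choose $S$ with $\det(u,u_S)\ne0$, and write $v=\sum_{h\in R}\mu_hv_h$. Any $m_1+1$ of the $v_h$ are independent, because $|\mathcal J^0\cup\mathcal J^1|>m_1$. If $\mu_h\ne0$ and $g\in S$, it follows that $v\notin\operatorname{span}(v_{(R\setminus\{h\})\cup\{g\}})$. By (8) and $(*)$, $u=u_h$. So exactly one $\mu_h$ is nonzero, and $v=v_h$.

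**Step 4: the inductive step.** Let $s$ have depth $k-1<L-1$, and fix $v$. Condition on the parameters above and at $s$. By Fubini's theorem, we may assume that the claim holds at every child of $s$.

For each child $st$, define
$$\mathcal F_t=\{c>0:\ D_k(1/c)v\text{ has a continuation from }st\},$$
$$\mathcal E_t=\{c>0:\ D_k(1/c)v=v_h(st)\text{ for some }h\}.$$
The set $\mathcal E_t$ is fixed by our conditioning, and it is finite because some experiment contains $k$. By induction, each fixed $c\notin\mathcal E_t$ belongs to $\mathcal F_t$ with probability zero. By Fubini's theorem $\mathcal F_t$ is almost surely null. Being semialgebraic, it is then finite. The random sets $\mathcal F_t$ are independent, since they depend on disjoint subtrees.

A continuation from $s$ selects $c_t\in\mathcal F_t$ with $\sum_tc_t=1$. Fix $t$ and condition on all the other subtrees. Only finitely many values of $c_t$ remain possible, and each one outside $\mathcal E_t$ lies in $\mathcal F_t$ with probability zero. Almost surely, therefore, every continuation has $c_t\in\mathcal E_t$ for all $t$.

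Apply the inductive hypothesis to these finitely many profiles. Below each $st$, the continuation agrees with a class $h(t)$ for which $D_k(1/c_t)v=v_{h(t)}(st)$. Equivalently,
$$c_t=\gamma_{h(t)}\,p_k^{h(t)}(t\mid s),$$
where $\gamma_h$ is the unique positive number, if one exists, with $v=D_k(\gamma_h)v_h(s)$. The numbers $\gamma_h$ do not depend on the parameters at $s$.

For a nonconstant assignment $t\mapsto h(t)$, the sum $\sum_tc_t$ is a nonconstant affine function of the parameters at $s$. It equals one with probability zero. So almost surely $h(t)$ is a constant $h$, and $\sum_tc_t=1$ gives $\gamma_h=1$. This proves the claim and the lemma. ∎

#### Identifying the remaining parameters

**Lemma 3.** *In the setting of Lemma 2, suppose that for generic $\theta$ every strictly positive $\theta'$ with $F(\theta')=F(\theta)$ satisfies $\operatorname{col}B'(x)\subseteq\operatorname{col}B(x)$ for all $x$. Then the model is generically identifiable.*

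*Proof.* By Lemma 2, each treatment mechanism of $\theta'$ is one of the $p^h$. Summing (2) over $y$ gives $B(x)w(x)=B'(x)w'(x)$. The columns of $B(x)$ are independent and $w(x)>0$, so every $p^h$ occurs in $\theta'$. After relabelling, $p'=p$ and $w'=w$. Hence $\pi'=\pi$, and (2) gives $q'=q$.

It remains to exclude competitors on the boundary of the parameter space, which include those with fewer states. Let $d$ be the dimension of that space. Generic fibres of $F$ in the interior are finite, so $dF$ is generically injective. The image of the boundary is semialgebraic of dimension less than $d$. Its preimage is therefore null. ∎

*Proof of Theorem 3.* Fix $x$. The matrix $(q^h(y\mid x))_{h,y}$ generically has rank $r$. By (2), the observed matrix $(P_I(x,y))_{I,y}$ has column space $\operatorname{col}B(x)$, of dimension $r$. This space is contained in $\operatorname{col}B'(x)$, whose dimension is at most $r$. The two spaces coincide, and Lemma 3 applies. ∎

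#### Identifying the column spaces from a binary outcome

A binary outcome displays only two vectors of $\operatorname{col}B(x)$. We recover the whole space from the tangent space to the set of possible data.

*Proof of Theorem 2.* If $r=1$, the observational law determines the model. If $2\le r\le K$, merge $X_{r+1},\dots,X_K$ into the outcome. This is a diffeomorphic change of the strictly positive parameters, and boundary competitors can be excluded afterwards as in Lemma 3. So assume $r=K$.

Let $n_j$ be the number of values of $X^j$, with $n_0=1$ and $n=n_K$. Let $F_X$ collect the treatment marginals $\sum_yP_I(x,y)$. Fix an outcome level $y_0$, and put $c(x)=\operatorname{diag}(w(x))q(y_0\mid x)$. The data determine
$$\tilde F(\pi,p,c)=\big(F_X(\pi,p),\ (B(x)c(x))_x\big).$$
This is a rational map of $2Kn-1$ free parameters.

We first bound the rank of $dF_X$. At a node $s$ of depth $j-1$, consider the probabilities of the children of $s$ in the $j$ regimes $\emptyset,\{1\},\dots,\{j-1\}$. They depend only on $\pi$ and the parameters at and above $s$. By Lemma 1, their derivative in the parameters at $s$ has rank $j(n_j/n_{j-1}-1)$. Block triangularity gives
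$$\operatorname{rank}dF_X\ \ge\ \sum_{j=1}^Kj(n_j-n_{j-1})=Kn-\sum_{j<K}n_j\ >\ (K-1)n.$$
The remaining part of $\tilde F$ has $(K+1)n$ coordinates. If their differentials were independent modulo those of $F_X$, the rank of $d\tilde F$ would exceed $2Kn$, which is impossible.

Hence some covector $\ell=(\ell_X,(\delta(x))_x)$ annihilates $d\tilde F(\theta)$ and has $\delta(x)\ne0$ for some $x$. For a given $x$, such a covector exists exactly when deleting the $K+1$ coordinates $B(x)c(x)$ lowers the rank by less than $K+1$. Both ranks are generically constant, and relabelling treatment levels acts transitively on the values $x$. So for generic $\theta$ and *every* $x$, there is an annihilating $\ell$ with $\delta(x)\ne0$.

Let $\mathcal V$ be the Zariski closure of the image of $\tilde F$. For generic $\theta$, the point $\tilde F(\theta)$ is smooth on $\mathcal V$, and its tangent space is the image of $d\tilde F(\theta)$. For any strictly positive $\theta'$ with the same data, the image of $d\tilde F(\theta')$ lies in that tangent space. So $\ell$ annihilates it too. Differentiating in $c(x)$ at both points gives
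$$\delta(x)^\top B(x)=0=\delta(x)^\top B'(x).$$
Since $B(x)$ is $(K+1)\times K$ of rank $K$, its column space is $\delta(x)^\perp$. Lemma 3 completes the proof. ∎

**Corollary 1 (One experiment per state).** *Let $2\le r\le2^K-2$, and if $r>K$ let $Y$ have at least $r$ levels. Among designs not containing $[K]$, the least number of experiments that generically identifies the joint effect is exactly $r$.*

*Proof.* Theorem 1(a) is the lower bound, and Theorem 2 attains it for $r\le K$. For $r>K$, take all singletons, the set $[K-1]$, and any $r-K-1$ further nonempty proper subsets. This design is regular and has $m=r$, so Theorem 3 applies. ∎

For $1\le d<K$, the design of all sets of size at most $d$ is regular, and its threshold is $\sum_{i=1}^d\binom Ki$.

If a design is not regular, deleting the experiment $\{L\}\cup T$ leaves a regular covering design with $m-1$ informative experiments. Identification thus holds for $r<m$ and fails for $r>m$. We leave the case $r=m$ undecided for these designs.

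#### Continuous treatments

Now let the variables take values in standard Borel spaces. Each $p_k^h$ is a strictly positive density with respect to a fixed $\sigma$-finite measure, both in the true model and in its competitors. Equation (1) defines a measure in $y$ for almost every $x$.

Let $2\le r\le K$, and write $Z=(X_{r+1},\dots,X_K,Y)$. We assume the following for almost every $s=x^{r-1}$.

- **(A1)** The $r\times r$ matrix $V(s)$ with columns $(1,1/p_1^h,\dots,1/p^h_{r-1})^\top$ is invertible.
- **(A2)** For almost every $x_r$, the $r$ laws of $Z$ given $(s,x_r,h)$ are linearly independent.
- **(A3)** The constant $1$ and the ratios $p_r^h(\cdot\mid s)/p_r^g(\cdot\mid s)$, $g\ne h$, are linearly independent modulo null sets.
- **(A4)** The weights $\pi_h$ are positive and distinct.

**Theorem 4 (Nonparametric identification).** *Under (A1)–(A4), the regimes $\emptyset,\{1\},\dots,\{r\}$ determine $\pi$ and all mechanisms almost everywhere, up to relabelling, among models with at most $r$ states. Competing models need not satisfy (A1)–(A4).*

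*Proof.* Treat $Z$ as the outcome, so that $K=r$. Fix $s$ and write $x=(s,t)$. Let $\mathbf P(x,\cdot)$ be the vector of measures from the regimes $\emptyset,\{1\},\dots,\{r-1\}$. Then
$$\mathbf P=V\operatorname{diag}(w(x))\,q,\qquad P_{\{r\}}=b(t)\operatorname{diag}(w(x))\,q,$$
where $b(t)$ is the row vector $(1/p_r^h(t\mid s))_h$.

By (A1) and (A2), the entries of $\mathbf P$ are linearly independent. The data therefore determine the unique row vector $a(t)$ with $P_{\{r\}}=a(t)\mathbf P$. They also determine the vector $e(t)$ of total masses of $\mathbf P$. Explicitly,
$$a(t)=b(t)V^{-1},\qquad e(t)=V\big(w_h(s)\,p_r^h(t\mid s)\big)_h.$$
Consider the observable space of matrices
$$\mathcal A=\{M\in\mathbb R^{r\times r}:\ a(t)Me(t)\text{ is almost everywhere constant in }t\}.$$
We have
$$a(t)Me(t)=\sum_{g,h}(V^{-1}MV)_{gh}\,w_h(s)\,\frac{p_r^h(t\mid s)}{p^g_r(t\mid s)}.\tag{9}$$
By (A3), $\mathcal A=\{VDV^{-1}:D\text{ diagonal}\}$.

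A competitor must reproduce the $r$ independent entries of $\mathbf P$. It therefore has $r$ states of positive weight and an invertible matrix $V'$. Its own version of (9) shows that $V'DV'^{-1}\in\mathcal A$ for all diagonal $D$. By dimension, these matrices are all of $\mathcal A$.

The columns of both $V$ and $V'$ are thus the common eigenvectors of $\mathcal A$, scaled to have first entry one. They agree up to order. From them we recover
$$b(t)=a(t)V,\qquad\operatorname{diag}(w(x))\,q=V^{-1}\mathbf P,\qquad\pi_h=w_h(x)\prod_{k\le r}1/p_k^h,$$
where $w(x)$ is read off as the vector of total masses. By (A4), the weights match the labels across different values of $s$. The laws of $Z$ then give the later mechanisms. ∎

These conditions allow any graph among the treatments. For example, let each variable be an arbitrary function of $H$ and its predecessors, plus independent standard Gaussian noise. Suppose that at almost every history the $r$ class means are distinct, and that for $X_r$ their $r(r-1)$ differences are distinct. Linear independence of exponentials gives (A2) and (A3). It also gives (A1), by induction on the leading minors, since each is a nonzero analytic function of the newest treatment.

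The bound $r\le K$ cannot be dropped for continuous treatments. Spreading each level uniformly over an interval turns the models of Theorem 1 into continuous counterexamples.

### 5.3 MODEL ESTIMATION

We return to finite variables. Let $\hat P$ be the empirical version of the data vector, and let $\hat\theta$ minimize $\|F(\cdot)-\hat P\|$ over the compact parameter space. This estimator tolerates a confounder that is only approximately discrete.

**Proposition 1 (Stability).** *Fix a generic $\theta$ in an identifiable case of Theorem 2 or 3. There are $C,\varepsilon_0>0$ with the following property. Let the true confounder be arbitrary, and suppose its range splits into $r$ sets of probabilities $\pi_h$. Suppose that on the $h$th set all conditional probabilities are within $\varepsilon\le\varepsilon_0$ of $(p^h,q^h)$. If $\hat P$ is within $\delta\le\varepsilon_0$ of the true data vector, then $\hat\theta$ predicts every regime $I\subseteq[K]$ with error at most $C(\delta+\varepsilon^2)$.*

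*Proof.* Let $\bar\theta$ be obtained by averaging the conditional probabilities over each of the $r$ sets. In a Taylor expansion of (1) around these averages, the linear terms have mean zero. Every true $P_I$ is thus within $O(\varepsilon^2)$ of its value at $\bar\theta$. Consequently,
$$\|F(\hat\theta)-F(\bar\theta)\|\le2\|\hat P-F(\bar\theta)\|=O(\delta+\varepsilon^2).$$
Since $dF(\theta)$ is injective, $F$ is bi-Lipschitz on a neighbourhood of $\theta$. For small $\varepsilon_0$, compactness and identifiability place $\bar\theta$ and a relabelling of $\hat\theta$ in that neighbourhood. Hence $\|\hat\theta-\bar\theta\|=O(\delta+\varepsilon^2)$. Each $P_I$ is Lipschitz in the parameters, which proves the bound. ∎

With $n$ samples per regime and uniformly randomized levels, $\delta=O_P(n^{-1/2})$.

## 6 WORKED EXAMPLE

Take $K=r=2$, binary variables and $\pi=(\tfrac12,\tfrac12)$. Listing values by class, let
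$$p_1(1)=p_2(1\mid1)=(\tfrac12,\tfrac14),\qquad q(1\mid1,1)=(\tfrac45,\tfrac15),$$
and let $q(1\mid1,0)$ differ between the classes. The probability of $Y=1$ at $x=(1,1)$ is $0.68$ in the observational regime and $0.6$ in each single-variable experiment. The joint effect is $0.5$, so no pooling of these three numbers recovers it.

The data satisfy the linear relations
$$P_{\{2\}}(1,1,\cdot)=P_{\{1\}}(1,1,\cdot),\qquad P_{\{2\}}(1,0,\cdot)=\tfrac83P_\emptyset(1,0,\cdot)-\tfrac13P_{\{1\}}(1,0,\cdot).$$
So a class with $1/p_1(1)=b$ must have $1/p_2(1\mid1)=b$ and $1/p_2(0\mid1)=(8-b)/3$. Normalization requires
$$\frac1b+\frac3{8-b}=1,\qquad\text{that is,}\qquad b^2=6b-8.$$
The roots $2$ and $4$ are the two hidden classes. The joint intervention reweights each class by $b^2$. At $(x_1,x_2,y)=(1,1,1)$ we obtain
$$P_{\{1,2\}}=6P_{\{1\}}-8P_\emptyset=6\cdot\tfrac9{40}-8\cdot\tfrac{17}{160}=\tfrac12.$$

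## 7 DISCUSSION

Under finite confounding, the number of experiments needed to learn joint effects is set by the number of hidden states. It does not grow with the number of treatments or with the order of their interactions.

The results have several limits. Finite confounding and additive Gaussian noise are different assumptions, and neither contains the other. Theorems 2 and 3 are generic within the complete graph, so they need not cover a specified sparse submodel, although Theorem 4 can. We count regimes rather than samples, and the constant in Proposition 1 may be very large when classes are similar or histories are rare. Sharp sample complexity remains open, as does the case $r=m$ for non-regular designs.
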